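# Gaussian fluctuations and the multifractal spectrum of harmonic measure on critical Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the harmonic measure on generation $n$ of a critical Galton–Watson tree with finite variance. Curien and Le Gall proved that a $\mu_n$-typical vertex has mass $n^{-\beta+o(1)}$. Under the same hypothesis we prove a quenched central limit theorem for the logarithm of this mass, and we find the exact polynomial order of the exceptional mass in their theorem. We also determine the multifractal spectrum of $\mu_n$, including its largest and smallest atoms. The exponent of the largest atom is universal, but that of the smallest atom is not: it changes when the offspring tail exponent falls below a critical value $p_c>2$. These results come from a limit theorem for $\sum_v\mu_n(v)^q$.

## 1. Introduction

Let $\xi$ have a law $\theta$ on $\mathbb Z_+$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Put
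$$p=\sup\{a:\mathbb E\xi^a<\infty\}\in[2,\infty].$$
Condition a Galton–Watson tree with offspring law $\theta$ to reach generation $n$. Let $\mu_n$ be the hitting distribution of that generation by simple random walk started at the root. With $v$ ranging over generation $n$, set
$$\alpha_n(v)=-\frac{\log\mu_n(v)}{\log n},\qquad S_n(q)=\sum_v\mu_n(v)^q .$$
In statements about random variables, $o(1)$ tends to zero in probability.

### Previous results

Curien and Le Gall [4, Theorem 1] proved that there is a universal constant $\beta\approx0.78$ such that
$$\mu_n\{|\alpha_n-\beta|>\delta\}=o(1)\quad\text{for every }\delta>0. \tag{1}$$
They also proved that harmonic measure on the limiting continuous tree has dimension $\beta$ [4, Theorem 3].

Lin [9] proved that $\alpha_n(v)=\lambda+o(1)$ for a uniformly chosen vertex $v$, with a universal constant $\lambda\approx1.21$. He extended both laws of large numbers to offspring laws in stable domains of attraction [8, 10].

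To my knowledge these are the best previous results. Both [4] and [9] point to a complete multifractal analysis as the further goal. We carry it out in the finite-variance setting of [4]. Infinite variance is not treated here.

### The exponent function

We recall the following facts from [4, Sections 2 and 3.4]. Let $\Gamma$ be the rate-one Yule tree. Moving time $t$ to height $1-e^{-t}$ and completing gives the continuous reduced tree $\Delta$. Give $\Delta$ unit resistance per unit length. Its harmonic measure $\mu$ is the unit current from the root to the set $\partial\Delta$ of points at height $1$.

The effective conductance $\mathcal C\ge1$ of $\Delta$ has all moments finite. Write
$$\phi_t(y)=1-e^{-t}(1-y),\qquad J_c(y)=\frac y{1+cy}.$$
Let $\mathcal C_1,\mathcal C_2$ be copies of $\mathcal C$ and let $\tau$ be exponential with mean $1$, all independent. Then
$$1/\mathcal C\overset d=\phi_\tau\big(1/(\mathcal C_1+\mathcal C_2)\big), \tag{2}$$
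$$\mathbb E[\mathcal C(\mathcal C-1)g'(\mathcal C)]+\mathbb Eg(\mathcal C)=\mathbb Eg(\mathcal C_1+\mathcal C_2). \tag{3}$$
Identity (3) holds for nonnegative $C^1$ functions $g$ such that $g$ and $g'$ have polynomial growth; see [4, Proposition 6] and its proof.

For $q\in\mathbb R$, define operators on functions on $[0,1]$ by
$$K_qg(y)=\mathbb E\big[(1+\mathcal Cy)^{-q}g(J_{\mathcal C}y)\big],\qquad \mathcal L_qg=(1-y)g'-g+2K_qg .$$

**Proposition 1.** *For each $q\in\mathbb R$ there is a unique real number $\kappa(q)$ such that $\mathcal L_qh=\kappa(q)h$ has a strictly positive solution $h\in C^1[0,1]$. The function $\kappa$ is real-analytic, with $\kappa>-1$ and $\kappa'<0<\kappa''$. With $m=\mathbb E\mathcal C$,*
$$\kappa(1)=0,\quad\kappa(0)=1,\quad\kappa(-1)=\frac{1+\sqrt{1+8m}}2,\quad\kappa(-2)=\frac{1+\sqrt{1+32m}}2 .$$
*The function $F(q)=\kappa(q)-q\kappa'(q)$ has exactly two zeros, $q_-<-1$ and $q_+>1$, and is positive exactly between them.*

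Put
$$p_c=1-q_->2,\qquad q_*=\max(q_-,1-p),\qquad I=(q_*,q_+).$$
The interval $I$ always contains $(-1,1]$.

### New results

**Theorem 2 (partition functions).** *For every $q>1-p$ there is $c_\theta(q)\in(0,\infty)$ such that $\mathbb ES_n(q)\sim c_\theta(q)n^{\kappa(q)}$.*

*Moreover, there is a family $(W(q))_{q_-<q<q_+}$ of strictly positive random variables of mean one, whose law does not depend on $\theta$, with the following property. If $q_{i,n}\to q_i\in I$ for $1\le i\le d$, then*
$$\big(n^{-\kappa(q_{i,n})}S_n(q_{i,n})\big)_{i\le d}\ \Longrightarrow\ \big(c_\theta(q_i)W(q_i)\big)_{i\le d}.$$

Let $\Phi$ be the standard normal distribution function.

**Theorem 3 (quenched central limit theorem).** *For $q\in I$, put $\mu_{n,q}(v)=\mu_n(v)^q/S_n(q)$. Then*
$$\sup_{x\in\mathbb R}\Big|\mu_{n,q}\Big\{v:\log\mu_n(v)\le\kappa'(q)\log n+x\sqrt{\kappa''(q)\log n}\Big\}-\Phi(x)\Big|=o(1).$$
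*For $u\in(0,1)$, the least cardinality $L_n(u)$ of a set of $\mu_n$-mass at least $u$ satisfies*
$$L_n(u)=n^\beta\exp\Big(\big(\Phi^{-1}(u)+o(1)\big)\sqrt{\kappa''(1)\log n}\Big).$$

The case $q=1$ sharpens (1) with no extra hypothesis, and shows that $\beta=-\kappa'(1)$. The case $q=0$ sharpens Lin's theorem [9], and shows that $\lambda=-\kappa'(0)$.

To describe the spectrum, define
$$f_p(a)=\inf_{q>1-p}\big(\kappa(q)+qa\big),$$
$$a_{\min}=-\frac{\kappa(q_+)}{q_+},\qquad a_*=-\kappa'(q_*),\qquad a_{\max}=\frac{\kappa(q_*)}{|q_*|}.$$
Since $(\kappa(q)/q)'=-F(q)/q^2$, Proposition 1 gives the following description.

- The function $f_p$ is concave, with maximum $1$ at $\lambda$. It is positive on $(a_{\min},a_{\max})$ and negative outside $[a_{\min},a_{\max}]$.
- On $(a_{\min},a_*)$ it is given by the universal formula $f_p(-\kappa'(q))=F(q)$, $q\in I$.
- If $p\ge p_c$, then $a_*=a_{\max}$. If $p<p_c$, then $a_*<a_{\max}$ and $f_p(a)=\kappa(1-p)-(p-1)a$ for $a\ge a_*$.

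To realize the linear part we need a regularity condition on the tail:

**(T)** Either $p\ge p_c$, or $\mathbb P(\xi>x)=x^{-p+o(1)}$ as $x\to\infty$.

**Theorem 4 (multifractal spectrum).**

1. *For every nonempty open interval $\mathcal J\subset(a_{\min},a_*)$,*
$$\#\{v:\alpha_n(v)\in\mathcal J\}=n^{\sup_{\mathcal J}f_p+o(1)}.$$
*Under (T) this holds for every nonempty open interval $\mathcal J\subset(a_{\min},a_{\max})$.*
2. *We have $\max_v\mu_n(v)=n^{-a_{\min}+o(1)}$ and $\min_v\mu_n(v)\ge n^{-a_{\max}+o(1)}$. Under (T) the second relation is an equality.*
3. *For $q\ge q_+$, $S_n(q)=n^{-qa_{\min}+o(1)}$. Under (T), $S_n(q)=n^{-qa_{\max}+o(1)}$ for $q\le q_*$.*
4. *If $0<\delta<\min(\beta-a_{\min},a_*-\beta)$, then*
$$\mu_n\{|\alpha_n-\beta|>\delta\}=n^{-\Lambda(\delta)+o(1)},\qquad\Lambda(\delta)=\min_{a=\beta\pm\delta}\big(a-f_p(a)\big)>0 .$$

The exponent $a_{\max}$ is strictly decreasing in $p\in[2,p_c]$. So finite variance does not make the whole spectrum universal. For illustration, the simulated value $m\approx1.72$ from [4] gives $a_{\max}=\kappa(-1)\approx2.42$ for $p=2$, and $a_{\max}\le\kappa(-2)/2\approx2.12$ for $p\ge3$. No proof below uses numerical values.

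Theorems 3 and 4 also hold for trees conditioned to have $N$ edges and height at least $n$, when $n\to\infty$ with $n=O(\sqrt N)$. Indeed, the comparison lemma of [4, Section 4.4] says that events of vanishing probability for the first $n$ generations keep vanishing probability under this conditioning.

Our last result extends [4, Theorem 3].

**Theorem 5 (Hausdorff spectrum).** *Let $E_a$ be the set of $\omega\in\partial\Delta$ such that $\log\mu(B(\omega,r))/\log r\to a$ as $r\downarrow0$. For each $a$ with $f_\infty(a)>0$, almost surely $\dim_HE_a=f_\infty(a)$. Almost surely, $E_a$ is empty for all $a$ with $f_\infty(a)<0$.*

### Method

We treat harmonic measure as a multiplicative cascade in which the resistance of a subtree is its type. The main estimate, Lemma 10, compares the discrete transfer operators with $\mathcal L_q$. Its errors are summable over all generations, even when $\theta$ has only a second moment.

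The flow rule and the Wasserstein contraction for conductances come from [11] and [4]. Additive martingales, their $L^r$ bounds and the associated tilted measures are classical for cascades and branching random walks [7, 2]; see [3] for matrix weights. The linear behaviour for $q\geq q_+$ is the freezing transition of [5].

Throughout, $C$ is a finite constant that may change from line to line.

## 2. The eigenvalue problem

Given $\mathcal C_1,\mathcal C_2$, the right side of (2) is uniform on $[1/(\mathcal C_1+\mathcal C_2),1]$. Hence $\mathcal C$ is unbounded, and it has a density that is at least $c^{-2}\mathbb P(\mathcal C_1+\mathcal C_2\ge c)>0$ at $c\ge1$.

### Proof of Proposition 1

*Existence.* Since $J_{\mathcal C}y\le1/2$ and $\mathcal C$ has all moments, $K_q$ is bounded from $C^j[0,\frac12]$ to $C^j[0,1]$ for every $j\ge 0$, and is entire in $q$. For $\operatorname{Re}z>-1$ put
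$$R_zg(y)=\int_0^\infty e^{-(z+1)t}g(\phi_ty)\,dt=(1-y)^{-z-1}\int_y^1(1-x)^zg(x)\,dx,$$
where the second expression is for $y<1$. This operator is bounded and holomorphic in $z$, both on $C^j[0,1]$ and from $C^j[0,1]$ to $C^{j+1}[0,\frac12]$. It satisfies $(1-y)(R_zg)'=(z+1)R_zg-g$.

Thus $T_{q,z}=2R_zK_q$ is compact on $C[0,\frac12]$. For real parameters it is strongly positive. Indeed, if $g\ge0$ and $g\ne0$, then $K_qg(1)>0$, so $R_zK_qg>0$ everywhere.

By the Krein–Rutman theorem, the spectral radius $\ell(q,z)$ is an algebraically simple eigenvalue, with a strictly positive eigenfunction $h$ and a positive eigenfunctional $\pi$. By perturbation theory for simple eigenvalues, $\ell$ and $h$, normalized by $h(0)=1$, are analytic in $(q,z)$. Also
$$\partial_z\ell=\pi\big((\partial_zT_{q,z})h\big)/\pi(h)<0 .$$
For fixed $q$, $T_{q,z}1$ lies between two positive constant multiples of $1/(z+1)$, and hence so does $\ell$. Therefore $\ell(q,z)=1$ has a unique solution $z=\kappa(q)>-1$, which is analytic in $q$.

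Let $h_q$ be the corresponding eigenfunction, extended to $[0,1]$ by $h_q=2R_{\kappa(q)}K_qh_q$. Applying this identity three times shows that $q\mapsto h_q$ is analytic with values in $C^2[0,1]$. We have $h_q>0$ and $\mathcal L_qh_q=\kappa(q)h_q$.

*Uniqueness.* For every strictly positive $g\in C^1[0,1]$,
$$\min\frac{\mathcal L_qg}g\le\kappa(q)\le\max\frac{\mathcal L_qg}g. \tag{4}$$
To see this, scale $g$ so that $g\le h_q$, with equality at some point $y_0$. Then $(1-y_0)(g-h_q)'(y_0)\le0$, even if $y_0$ is an endpoint. So $\mathcal L_qg(y_0)\le\mathcal L_qh_q(y_0)=\kappa(q)g(y_0)$. The other inequality is symmetric.

Inequality (4) gives uniqueness. It also shows that $\kappa$ is nonincreasing, because $K_qg$ is nonincreasing in $q$ for $g\ge0$.

*Strict convexity.* Put
$$G(y,c)=-q\log(1+cy)+\log h_q(J_cy)-\log h_q(y),\qquad\chi=\partial_q^2\log h_q .$$
The eigenvalue equation reads $(1-y)(\log h_q)'+2\mathbb Ee^{G(y,\mathcal C)}-1=\kappa(q)$. Differentiating twice in $q$ gives
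$$(1-y)\chi'(y)+2\mathbb E\big[e^G(\chi(J_{\mathcal C}y)-\chi(y))\big]+2\mathbb E\big[e^G(\partial_qG)^2\big]=\kappa''(q). \tag{5}$$
The third term is strictly positive for $y>0$, because $\partial_qG=-\log(1+cy)+O(1)$ and $\mathcal C$ is unbounded.

Suppose that $\kappa''(q)\le0$. By (5), $\chi$ has no global minimum in $(0,1]$, so its minimum is attained only at $0$. But then (5) gives $\chi'(y)\le C(\chi(y)-\chi(0))$ on $[0,\frac12]$. Gronwall's lemma forces $\chi=\chi(0)$ there, a contradiction. So $\kappa''>0$. Since $\kappa$ is nonincreasing, $\kappa'<0$.

*Special values.* First, $\mathcal L_01=1$. Next, (3) with $g(c)=c/(1+(c-1)y)$ says exactly that
$$h(y)=\mathbb E\frac{\mathcal C}{1+(\mathcal C-1)y}$$
satisfies $\mathcal L_1h=0$. Identity (3) with $g(c)=c$ gives $\mathbb E\mathcal C^2=2m$. Direct substitution now shows that:

- $h=1+(z-1)y$ solves $\mathcal L_{-1}h=zh$ when $z(z-1)=2m$;
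- $h=1+(z-1)y+2my^2$ solves $\mathcal L_{-2}h=zh$ when $z(z-1)=8m$.

Both functions are positive for the root $z>1$. This gives the four values.

*Zeros of $F$.* We have $F(0)=1$ and $F'=-q\kappa''$. So $F$ has at most one zero on each side of $0$, and its zeros are the critical points of $\kappa(q)/q$. This ratio vanishes at $1$, is negative for $q>1$, and tends to $0$ at $+\infty$. This gives $q_+>1$.

For $b\ge2$ and $s>0$, the function $g=(1+by)^s$ satisfies
$$\frac{\mathcal L_{-s}g}g\ge\frac{sb(1-y)}{1+by}-1+2\Big(1+\frac y{1+by}\Big)^s .$$
Considering $y\le1/b$ and $y\ge1/b$ separately, (4) gives $\kappa(-s)\ge sb/4-1$ for large $s$. Hence $\kappa(-s)/s\to\infty$. The explicit values give $\kappa(-2)/2<\kappa(-1)$. So $\kappa(-s)/s$ has a critical point with $s>1$, which gives $q_-<-1$. ∎

### The semigroup

The positive semigroup generated by $\mathcal L_q$ is $Q_t=Q^q_t=\sum_{j\ge0}Q_t^{(j)}$, where
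$$Q_t^{(0)}g=e^{-t}g\circ\phi_t,\qquad Q_t^{(j+1)}=2\int_0^tQ^{(j)}_{t-s}K_qQ_s^{(0)}\,ds. \tag{6}$$
On both $C[0,1]$ and $C^2[0,1]$, it is bounded locally uniformly in $(t,q)$ and is norm-continuous in $q$.

**Lemma 6.** *There is a finite positive measure $\nu_q$ on $[0,1]$ such that $e^{-\kappa(q)t}Q_tg\to\nu_q(g)h_q$ uniformly as $t\to\infty$, for every continuous $g$. In particular, $\nu_q(h_q)=1$ and $\nu_qQ_t=e^{\kappa(q)t}\nu_q$.*

*Proof.* The operators $g\mapsto e^{-\kappa(q)t}Q_t(h_qg)/h_q$ form a Markov semigroup. For $s\le1$, the number $x=1/\phi_{2-s}(y)$ lies in $[1,2]$, and $J_{\mathcal C}(\phi_{2-s}y)=1/(x+\mathcal C)$. The density of $x+\mathcal C$ on $[3,4]$ is bounded below uniformly in $x\in[1,2]$. So there is $c>0$ such that, for $g\ge0$ and all $y$,
$$Q_2g(y)\ge Q_2^{(1)}g(y)\ge c\int_0^1\!\!\int_3^4g(\phi_s(1/u))\,du\,ds .$$
Hence the Markov semigroup satisfies Doeblin's condition, and it converges uniformly to its invariant law. ∎

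## 3. The discrete trees

Let $s_k$ be the probability that the unconditioned tree reaches generation $k$. Kolmogorov's estimate is $s_k\sim2/(\sigma^2k)$. For $k\ge1$, let $N_k$ have the law of $\mathrm{Bin}(\xi,s_{k-1})$ conditioned to be positive.

Define planted trees $\mathcal T_k$ of height $k$ recursively. The tree $\mathcal T_1$ is one edge. The tree $\mathcal T_{k+1}$ is an edge with $N_k$ independent copies of $\mathcal T_k$ attached at its top.

By the branching property, $\mathcal T_{n+1}$ is the conditioned tree reduced to the ancestors of generation $n$, with an extra edge below the root. Neither operation changes harmonic measure. Harmonic measure is the unit current from the root to the grounded leaves.

Let $Z_k(q)$ be the sum of the $q$-th powers of the leaf currents in $\mathcal T_k$, so that $S_n=Z_{n+1}$. Let $X_k\in[1,k]$ be $k$ times the effective conductance of $\mathcal T_k$, and put $Y_k=1/X_k$. The series and parallel laws give
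$$X_{k+1}=G_k(\Sigma),\qquad Z_{k+1}(q)=\sum_{i=1}^{N_k}\big(X_k^{(i)}/\Sigma\big)^qZ_k^{(i)}(q), \tag{7}$$
where
$$\Sigma=\sum_{i=1}^{N_k}X_k^{(i)},\qquad G_k(x)=\frac{(k+1)x}{k+x}=\frac1{\phi_{\delta_k}(1/x)},\qquad\delta_k=\log\frac{k+1}k .$$

Take $\eta=0$ if $p=2$. Otherwise fix $\eta\in(0,\frac15)$ with $2+2\eta<p$. Put
$$e_k(a)=\big|\mathbb P(N_k=2)-1/k\big|+\mathbb E[N_k^a;N_k\ge3].$$

**Lemma 7.** *For every $a\in[1,p)$, we have $\sum_kk^\eta e_k(a)<\infty$.*

*Proof.* Increasing $a$ if necessary, assume $a\ne2+\eta$. A binomial variable $B$ of mean $z$ has $j$-th factorial moment at most $z^j$. Hence $\mathbb E[B^a;B\ge3]$ is $O(z^3)$ for bounded $z$, and $O(z^a)$ for $z$ bounded away from $0$. Since $s_k\asymp1/k$,
$$\mathbb E[N_k^a;N_k\ge3]\le Ck\,\mathbb E\big[(\xi/k)^3\mathbf 1_{\xi\le k}+(\xi/k)^a\mathbf 1_{\xi>k}\big].$$
Multiplying by $k^\eta$ and summing gives at most $C\,\mathbb E[\xi^{2+\eta}+\xi^a]<\infty$. It therefore remains to prove that $\sum_kk^\eta|\mathbb EN_k-1-1/k|<\infty$.

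Let $\varphi$ be the generating function of $\xi$, and put
$$\psi_k=\int_0^1(1-x)\varphi''(1-s_{k-1}x)\,dx .$$
The sequence $\psi_k$ increases to $\sigma^2/2$. Taylor's formula gives $s_k=s_{k-1}(1-s_{k-1}\psi_k)$. So $u_k=1/s_k$ satisfies $u_k-u_{k-1}=\psi_k+O(1/k)$. Since $\mathbb EN_k=u_k/u_{k-1}$,
$$\Big|\mathbb EN_k-1-\frac1k\Big|=\frac{|k(u_k-u_{k-1})-u_{k-1}|}{ku_{k-1}}\le\frac C{k^2}\Big(\log(k+1)+\sum_{j<k}j(\psi_{j+1}-\psi_j)\Big).$$
The required sum is thus at most $C+C\sum_jj^\eta(\psi_{j+1}-\psi_j)$.

For $\eta=0$ this series telescopes. For $\eta>0$ it converges by summation over dyadic blocks, because
$$\sigma^2/2-\psi_j\le\mathbb E[\xi^2\min(1,\xi s_{j-1})]=O(j^{-2\eta}).\qquad∎$$

**Remark.** From here through Section 6.2, the only property of the laws of the $N_k$ that we use is the conclusion of Lemma 7. Those arguments therefore remain valid, with the same $p$, if finitely many $N_k$ are replaced by $1$.

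From now on $\varepsilon_k$ denotes a summable nonnegative sequence that may change from line to line. We use the following fact twice. If $x_k\ge0$, $c>0$ and
$$x_{k+1}\le(1-c/k+\varepsilon_k)x_k+C/k+\varepsilon_k \tag{8}$$
for large $k$, then $(x_k)$ is bounded. Indeed, with $L=\max(1,C/c)$, we have $x_{k+1}\vee L\le(1+2\varepsilon_k)(x_k\vee L)$ for large $k$.

**Lemma 8.** *For every $a\in[1,p)$, we have $\sup_k\mathbb EX_k^a<\infty$.*

*Proof.* Let $L=2^{a+1}+2$. For $x\ge1$ and $k\ge L+1$, distinguishing $x\le L+1$ from $x>L+1$ gives
$$G_k(x)^a\le\frac{k+1}{k+x}x^a\le\Big(1-\frac L{2k}\Big)x^a+\frac Ck .$$
By (7) and Minkowski's inequality,
$$\mathbb EX_{k+1}^a\le\mathbb EG_k(X_k)^a+\mathbb E[N_k^a;N_k\ge2]\,\mathbb EX_k^a .$$
Since $\mathbb E[N_k^a;N_k\ge2]\le2^a/k+\varepsilon_k$, this is (8) with $c=1$. ∎

Let $V(x)=x+\log x$. Let $\mathsf d$ be the Wasserstein distance between laws on $[1,\infty)$ for the cost $|V(x)-V(x')|$. This cost lies between $|x-x'|$ and $2|x-x'|$. Put $w_k=\mathsf d(X_k,\mathcal C)$.

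**Lemma 9.** *We have $w_k\to0$, $\sum_kw_k/k<\infty$, and $w_k=O(k^{-\eta})$.*

*Proof.* Let $N'$ equal $2$ with probability $1/(k+1)$, and $1$ otherwise. With independent summands, put
$$X'=G_k\Big(\sum_{i\le N'}X_k^{(i)}\Big),\qquad\mathcal C'=G_k\Big(\sum_{i\le N'}\mathcal C_i\Big).$$
A maximal coupling of $N_k$ and $N'$, independent of the summands, gives
$$\mathsf d(X_{k+1},X')\le2\,\mathbb EX_k\;\mathbb E[N_k+N';N_k\ne N']\le C(e_k(1)+k^{-2}).$$

Next, use (2). The event $\{\tau>\delta_k\}$ has probability $k/(k+1)$. On it, the conductance has the law of $G_k(\mathcal C)$, by lack of memory. On its complement,
$$|1/\phi_\tau(1/x)-G_k(x)|\le x-G_k(x)\le x^2/k .$$
Hence $\mathsf d(\mathcal C,\mathcal C')\le Ck^{-2}$.

Finally, for $x,x'\ge1$,
$$(V\circ G_k)'(x)\le\frac k{k+x}V'(x),\qquad(V\circ G_k)'(x+x')\le V'(x+1)=\Big(1-\frac1{(x+1)^2}\Big)V'(x).$$
Couple the pairs $(X_k^{(i)},\mathcal C_i)$ optimally, change one summand at a time, and integrate these bounds between the coupled values. This gives
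$$\mathsf d(X',\mathcal C')\le w_k\sup_{x\ge1}\Big[\frac{k^2}{(k+1)(k+x)}+\frac2{k+1}\Big(1-\frac1{(x+1)^2}\Big)\Big].$$
The bracket is at most $1-\frac2{9k}+O(k^{-2})$ for $x\le2$, and at most $1-\frac1k+O(k^{-2})$ for $x\ge2$. So for large $k$,
$$w_{k+1}\le\Big(1-\frac1{5k}\Big)w_k+C(e_k(1)+k^{-2}).$$
Summing gives $\sum w_k/k<\infty$. The upward increments of $w_k$ are summable, so $w_k$ converges, necessarily to $0$. Multiplying the recursion by $(k+1)^\eta$ and using $\eta<1/5$ and Lemma 7 shows that $k^\eta w_k$ is bounded. ∎

## 4. Moments of the partition function

Let $D_k=\sum_{i=2}^{N_k}X_k^{(i)}$. Define positive operators
$$P_k^qg(y)=\mathbb E\big[N_k(1+D_ky)^{-q}\,g(\phi_{\delta_k}J_{D_k}y)\big],\qquad P^q_{k,n}=P_k^qP^q_{k+1}\cdots P_{n-1}^q .$$
Let $\mathcal V_{k,n}$ be the set of copies of $\mathcal T_k$ used in building $\mathcal T_n$. For $x\in\mathcal V_{k,n}$, let $\mu(x)$ be the current entering $x$. For nonnegative functions $g$ and $\Psi$,
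$$\mathbb E\Big[g(Y_n)\sum_{x\in\mathcal V_{k,n}}\mu(x)^q\Psi(x)\Big]=\mathbb E\big[\Psi(\mathcal T_k)\,P^q_{k,n}g(Y_k)\big]. \tag{9}$$
For $n=k+1$ this follows from (7) and exchangeability. Indeed, with $y=Y_k^{(1)}$, we have $X_k^{(1)}/\Sigma=(1+D_ky)^{-1}$ and $1/\Sigma=J_{D_k}y$. The general case follows by induction.

**Lemma 10.** *Uniformly for $q$ in a compact subset of $(1-p,\infty)$,*
$$\big\|P_k^qg-g-k^{-1}\mathcal L_qg\big\|_\infty\le\varepsilon_k\|g\|_{C^2}.$$

*Proof.* Assume $\|g\|_{C^2}\le1$. Choose $b>0$ with $1+b<p$ and $q\ge-b$ on the compact set. We split the expectation according to $N_k$.

The event $N_k=1$ contributes
$$g+k^{-1}\big((1-y)g'-g\big)+O(e_k(1)+k^{-2}).$$

By Lemma 8, $\mathbb E[(1+D_k)^b\mid N_k]\le CN_k^b$. So the event $N_k\ge3$ contributes $O(e_k(1+b))$.

Put $H(x)=(1+xy)^{-q}g(J_xy)$. The event $N_k=2$ contributes
$$2k^{-1}\mathbb EH(X_k)+O(e_k(1)+k^{-2}).$$
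We have $\mathbb EH(\mathcal C)=K_qg(y)$, and $|H'(x)|\le Cx^{(b-1)^+}$ for $x\ge1$.

If $b\le1$, then $|\mathbb EH(X_k)-\mathbb EH(\mathcal C)|\le Cw_k$, and Lemma 9 finishes the proof.

If $b>1$, then $p>2$ and $\eta>0$. In an optimal coupling, split according to whether $X_k+\mathcal C\le L$, and use the bounded moments of order $b+1$. This gives
$$|\mathbb EH(X_k)-\mathbb EH(\mathcal C)|\le CL^{b-1}w_k+C/L .$$
With $L=k^{\eta/b}$ the bound is $O(k^{-\eta/b})$, which is summable after division by $k$. ∎

Write $\bar Z_k(q)=k^{-\kappa(q)}Z_k(q)$.

**Proposition 11.** *Locally uniformly in $q>1-p$,*
$$P^q_{k,n}1\le C(n/k)^{\kappa(q)}\qquad(1\le k\le n). \tag{10}$$
*There is a continuous function $c:(1-p,\infty)\to(0,\infty)$ such that, for every continuous $g$,*
$$\mathbb E[\bar Z_n(q')g(Y_n)]\to c(q)\nu_q(g)\qquad\text{as }n\to\infty,\ q'\to q. \tag{11}$$

*Proof.* By Lemma 10, $P_k^qh_q=(1+\kappa(q)/k+O(\varepsilon_k))h_q$ pointwise. The operators are positive and $h_q$ is bounded above and below, so iteration gives (10).

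By (9), the numbers $c_k(q)=\mathbb E[\bar Z_k(q)h_q(Y_k)]$ satisfy $c_{k+1}/c_k=1+O(\varepsilon_k)$. Each $c_k$ is finite and positive, and is continuous in $q$ by dominated convergence. So $c_k$ converges locally uniformly to a continuous positive function $c$.

By density it suffices to prove (11) for $g\in C^2$. Fix $t>0$ and let $k=\lceil ne^{-t}\rceil$. We have $\|Q_\delta g-g-\delta\mathcal L_qg\|_\infty\le C\delta^2\|g\|_{C^2}$ for $\delta\le1$. So Lemma 10 gives $\|(P_j-Q_{\delta_j})g\|_\infty\le\varepsilon_j\|g\|_{C^2}$. Now use
$$P_{k,n}-Q_{\log(n/k)}=\sum_{j=k}^{n-1}P_{k,j}(P_j-Q_{\delta_j})Q_{\log(n/(j+1))}.$$
Together with (10), this shows that $P^{q'}_{k,n}g\to Q_t^qg$ uniformly as $n\to\infty$ and $q'\to q$.

By (9),
$$\mathbb E[\bar Z_n(q')g(Y_n)]=\mathbb E\big[\bar Z_k(q')\,(k/n)^{\kappa(q')}P^{q'}_{k,n}g(Y_k)\big].$$
Every limit point of this expression is therefore within
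$$C\big\|e^{-\kappa(q)t}Q^q_tg-\nu_q(g)h_q\big\|_\infty$$
of $c(q)\nu_q(g)$, where $C$ does not depend on $t$. Let $t\to\infty$ and apply Lemma 6. ∎

**Proposition 12.** *Every point of $I$ has a neighbourhood on which, for some $r\in(1,2)$ and $\gamma>0$,*
$$\kappa(rq)\le r\kappa(q)-2\gamma\qquad\text{and}\qquad\sup_k\mathbb E\bar Z_k(q)^r\le C .$$

*Proof.* The derivative of $\kappa(rq)-r\kappa(q)$ in $r$ at $r=1$ is $-F(q)<0$. So we can choose a compact neighbourhood and constants $b,\gamma>0$ and $r\in(1,2)$ such that the first inequality holds and
$$q\ge-b,\qquad r(1+b)<p,\qquad rb/(2-r)<p .$$
In particular $rq>1-p$.

Let $A_i=(X_k^{(i)}/\Sigma)^qZ_k^{(i)}$. By subadditivity of $x\mapsto x^{r-1}$,
$$Z_{k+1}^r\le\sum_iA_i^r+\sum_iA_i\Big(\sum_{j\ne i}A_j\Big)^{r-1}. \tag{12}$$
Since $\Sigma\le X_k^{(1)}(1+D_k)$ and all $X_k^{(j)}\ge1$, the term $i=1$ of the second sum is at most
$$\Big[Z_k^{(1)}\big(X_k^{(1)}\big)^{b(r-1)}\Big]\cdot\Big[(1+D_k)^{rb}\Big(\sum_{j=2}^{N_k}Z_k^{(j)}\Big)^{r-1}\Big].$$
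Given $N_k$, the two factors are independent. By Hölder's inequality and Lemma 8, the first has mean at most
$$\|Z_k\|_r\,(\mathbb EX_k^{rb})^{(r-1)/r}\le C\|Z_k\|_r .$$
The second vanishes if $N_k=1$. Otherwise its conditional mean is at most
$$\mathbb E\big[(1+D_k)^{rb/(2-r)}\mid N_k\big]^{2-r}(N_k\mathbb EZ_k)^{r-1}\le CN_k^{rb+r-1}k^{(r-1)\kappa(q)}.$$
So the second sum in (12) has mean at most
$$C\,\mathbb E[N_k^{r(1+b)};N_k\ge2]\,\|Z_k\|_r\,k^{(r-1)\kappa(q)}\le(C/k+\varepsilon_k)\,\|Z_k\|_r\,k^{(r-1)\kappa(q)}.$$

Put $B_k=\mathbb E[\bar Z_k(q)^rh_{rq}(Y_k)]$. Multiply (12) by $h_{rq}(Y_{k+1})$, and apply (9) and Lemma 10 with parameter $rq$ to the first sum. We obtain
$$B_{k+1}\le(1-2\gamma/k+\varepsilon_k)B_k+(C/k+\varepsilon_k)B_k^{1/r}.$$
By induction each $B_k$ is finite, uniformly in $q$. Since $CB^{1/r}\le\gamma B+C'$ for a suitable $C'$, the recursion has the form (8). ∎

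## 5. Proof of Theorem 2

The first assertion is (11) with $g=1$ and $c_\theta(q)=c(q)\nu_q(1)$.

Let $\Gamma_t$ be the set of particles of the Yule tree alive at time $t$. Given the tree up to time $t$, their descendant trees $\Gamma^x$ are independent copies of $\Gamma$. Put $Y=1/\mathcal C(\Gamma)$ and $Y^x=1/\mathcal C(\Gamma^x)$.

Let $\mu_x>0$ be the current through $x$. It is the current in the finite network obtained from $\Delta$ by replacing the subtree above each $x\in\Gamma_t$ by a resistor of resistance $e^{-t}Y^x$.

The analogue of (9) is
$$\mathbb E\Big[g(Y)\sum_{x\in\Gamma_t}\mu_x^q\Psi(\Gamma^x)\Big]=\mathbb E\big[\Psi(\Gamma)\,Q^q_tg(Y)\big]. \tag{13}$$
To prove it, restrict the sum to particles with exactly $j$ branchings in their ancestry. Conditioning on the first branching time gives the recursion (6). By induction, the restricted sum satisfies (13) with $Q_t^{(j)}$ in place of $Q_t$. Now sum over $j$.

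**Step 1: subsequential limits.** Let $q_{i,n}\to q_i\in I$. For an integer $t\ge0$ put $k=\lceil ne^{-t}\rceil$. By tightness and a diagonal argument, every subsequence has a further subsequence along which, for every such $t$,
$$\big(Y_k,(\bar Z_k(q_{i,n}))_{i\le d}\big)\Longrightarrow\big(Y,(U_i^t)_{i\le d}\big).$$
The first coordinate has the law of $1/\mathcal C$ by Lemma 9.

Proposition 12 gives uniform integrability, so (11) yields $\mathbb E[U_i^tg(Y)]=c(q_i)\nu_{q_i}(g)$. Consequently, for $q\in I$, the measure $\nu_q$ has a density $\rho_q$ with respect to the law of $Y$, and
$$\mathbb E[U_i^t\mid Y]=c(q_i)\rho_{q_i}(Y). \tag{14}$$
The function $\rho_q$ does not depend on $\theta$. Using an offspring law with $p=\infty$ shows that it exists for all $q\in(q_-,q_+)$.

**Step 2: a martingale.** For integers $t\ge0$ define
$$M_t(q)=e^{-\kappa(q)t}\sum_{x\in\Gamma_t}\mu_x^q\rho_q(Y^x).$$
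Let $\mathcal G_t$ be generated by the Yule tree up to time $t$ and by $(Y^x)_{x\in\Gamma_t}$. These $\sigma$-fields increase, by the series and parallel laws. Given $\mathcal G_t$, the $\Gamma^x$ are independent Yule trees conditioned on their respective values $Y^x$.

By (13) and Lemma 6, $\mathbb E[M_s(q)\mid Y]=\rho_q(Y)$. Also
$$M_{t+s}(q)=e^{-\kappa(q)t}\sum_{x\in\Gamma_t}\mu_x^q\,M_s(q;\Gamma^x). \tag{15}$$
So $M_t(q)$ is a nonnegative martingale. Let $M_\infty(q)$ be its almost sure limit. Then (15) also holds for $s=\infty$.

**Step 3: identification of the limit.** Fix $t$. Call the *skeleton* of $\mathcal T_n$ the data of all offspring numbers with indices $k,\dots,n-1$. Given the skeleton, the members of $\mathcal V_{k,n}$ are independent copies of $\mathcal T_k$.

Place a branching of index $j$ at time $\log(n/j)$. At that time each line splits in two with probability $1/j+O(e_j(1))$, and into more pieces with probability $O(e_j(1))$. Since $\sum_{j\ge k}e_j(1)\to0$, the shape and branching times of the skeleton converge in law to those of $\Gamma$ up to time $t$. This is the classical limit for reduced trees [6].

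Currents in a finite network are continuous functions of its positive resistances. We can therefore pass to the limit in
$$\bar Z_n(q)=(k/n)^{\kappa(q)}\sum_{x\in\mathcal V_{k,n}}\mu(x)^q\bar Z_k(q;x).$$
This shows that $(U_i^0)_i$ has the same law as the vector with coordinates
$$\widehat U_i=e^{-\kappa(q_i)t}\sum_{x\in\Gamma_t}\mu_x^{q_i}U_i^x .$$
Here, given the Yule tree up to time $t$, the vectors $(Y^x,(U_i^x)_i)$ are independent copies of $(Y,(U_i^t)_i)$.

Fix $i$, write $q=q_i$, and take $r,\gamma$ from Proposition 12. Fatou's lemma, (9) and (10) give
$$\mathbb E\sum_{x\in\Gamma_t}\mu_x^{rq}(U_i^x)^r\le Ce^{\kappa(rq)t},$$
with $C$ independent of $t$.

The von Bahr–Esseen inequality [1] states that $\mathbb E|\sum\zeta_j|^r\le2\sum\mathbb E|\zeta_j|^r$ for independent centred variables and $1\le r\le2$. Apply it conditionally on $\mathcal G_t$, using (14). We get
$$\mathbb E\big|\widehat U_i-c(q)M_t(q)\big|^r\le Ce^{(\kappa(rq)-r\kappa(q))t}\le Ce^{-2\gamma t}.$$
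Letting $t\to\infty$, we conclude that $(U_i^0)_i$ has the law of $(c(q_i)M_\infty(q_i))_i$.

This law does not depend on the subsequence, so the whole sequence converges. It also follows that $M_\infty(q)\in L^r$ and $\mathbb EM_\infty(q)=\nu_q(1)>0$.

**Step 4: positivity.** By (15), $u=\mathbb P(M_\infty(q)=0)$ satisfies $u=\mathbb E[u^{\#\Gamma_1}]$. We have $\#\Gamma_1\ge1$ always, and $\#\Gamma_1\ge2$ with positive probability. So $u\in\{0,1\}$. The mean of $M_\infty(q)$ is positive, so $u=0$.

Setting $W(q)=M_\infty(q)/\nu_q(1)$ completes the proof. ∎

## 6. Fluctuations and the discrete spectrum

### 6.1 Proof of Theorem 3

Fix $s\in\mathbb R$ and put $q_n=q+s/\sqrt{\log n}$. Apply Theorem 2 to the pair $(q_n,q)$. Since $W(q)>0$,
$$\frac{n^{-\kappa(q_n)}S_n(q_n)}{n^{-\kappa(q)}S_n(q)}\to1\quad\text{in probability}.$$
By Taylor's formula,
$$\sum_v\mu_{n,q}(v)\exp\Big(s\,\frac{\log\mu_n(v)-\kappa'(q)\log n}{\sqrt{\log n}}\Big)=\frac{S_n(q_n)}{S_n(q)}e^{-s\kappa'(q)\sqrt{\log n}}\to e^{s^2\kappa''(q)/2}$$
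in probability.

Put the trees on one probability space. Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $s$. The continuity theorem for moment generating functions then gives weak convergence to the normal law along that subsequence. Since $\Phi$ is continuous, the distribution functions converge uniformly. This proves the first assertion.

For the second, put $b_n=\sqrt{\kappa''(1)\log n}$. The set $\{v:\mu_n(v)\ge n^{-\beta}e^{-xb_n}\}$ has mass $\Phi(x)+o(1)$ and at most $n^\beta e^{xb_n}$ elements. Taking $x>\Phi^{-1}(u)$ gives the upper bound on $L_n(u)$.

Conversely, let $x<x'<\Phi^{-1}(u)$. Any set with at most $n^\beta e^{xb_n}$ elements has mass at most $\Phi(x')+o(1)+e^{(x-x')b_n}$. This is less than $u$ with probability tending to one. ∎

### 6.2 The universal part of the spectrum

By Markov's inequality, $S_n(q)\le n^{\kappa(q)+o(1)}$ for every $q>1-p$. The quantity $n^{qa}S_n(q)$ bounds $\#\{\alpha_n\le a\}$ when $q\ge0$, and bounds $\#\{\alpha_n\ge a\}$ when $q\le0$. Optimizing in $q$ gives
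$$\begin{aligned}\#\{\alpha_n\le a\}&\le n^{f_p(a)+o(1)}&&(0<a\le\lambda),\\ \#\{\alpha_n\ge a\}&\le n^{f_p(a)+o(1)}&&(a\ge\lambda).\end{aligned} \tag{16}$$
This proves all the upper bounds in Theorem 4(1).

Now let $a=-\kappa'(q)$ with $q\in I$, and let $\epsilon>0$. By Theorems 2 and 3, with probability tending to one the vertices with $|\alpha_n-a|<\epsilon$ contribute at least half of $S_n(q)=n^{\kappa(q)+o(1)}$. Each contributes at most $n^{-qa+|q|\epsilon}$. So there are at least $n^{f_p(a)-|q|\epsilon+o(1)}$ of them. This proves Theorem 4(1) for $\mathcal J\subset(a_{\min},a_*)$.

### 6.3 The linear part of the spectrum

Assume that $p<p_c$ and $\mathbb P(\xi>x)=x^{-p+o(1)}$. The additional small atoms come from chains of vertices of large degree near the leaves.

Let $\zeta_k$ be the reciprocal of the smallest leaf current in $\mathcal T_k$. For $k\ge2$ define $\varrho_k$ by $1/\varrho_k=\sum_{j=1}^{k-1}p^{-j}$, so that $\varrho_k\downarrow p-1$.

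**Lemma 13.** *For each fixed $k\ge2$, $\mathbb P(\zeta_k\ge x)\ge x^{-\varrho_k+o(1)}$ as $x\to\infty$.*

*Proof.* For fixed $k\geq 1$ and large $d$,
$$\mathbb P(N_k\ge d)\ge\tfrac12\mathbb P(\xi\ge2d/s_{k-1})=d^{-p+o(1)}.$$
This settles $k=2$, because $\zeta_2=N_1$.

Since $1\le X_k\le k$, each of the $N_k$ subtrees of $\mathcal T_{k+1}$ receives current at most $k/N_k$. Hence
$$\zeta_{k+1}\ge(N_k/k)\max_i\zeta_k^{(i)}.$$
Let $\varrho>\varrho_k$. By the induction hypothesis, the maximum of $d$ independent copies of $\zeta_k$ exceeds $d^{1/\varrho}$ with probability tending to one. So
$$\mathbb P\big(\zeta_{k+1}\ge d^{1+1/\varrho}/k\big)\ge d^{-p+o(1)}.$$
Let $\varrho\downarrow\varrho_k$ and note that $p/(1+1/\varrho_k)=\varrho_{k+1}$. ∎

Fix $k\ge2$. Let $\widetilde{\mathcal T}_n$ be obtained from $\mathcal T_n$ by replacing every $x\in\mathcal V_{k,n}$ by a path of length $k$. Let $\tilde\mu(x)$ be the current through that path. We claim that
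$$\mu(x)\le k\,\tilde\mu(x). \tag{17}$$

To see this, regard each $x$ as a single conductor from its base vertex $\hat x$ to the ground. Its conductance lies in $[1/k,1]$ in $\mathcal T_n$ and equals $1/k$ in $\widetilde{\mathcal T}_n$. Let $u$ and $\tilde u$ be the potentials produced by a unit current injected at the root. The grounded Laplacians are $\mathsf L+\mathsf D$ and $\mathsf L$, where $\mathsf D\ge0$ is diagonal. So $\mathsf L(\tilde u-u)=\mathsf Du\ge0$, and the maximum principle gives $u\le\tilde u$. Hence $\mu(x)\le u(\hat x)\le\tilde u(\hat x)=k\tilde\mu(x)$.

Let $a\in[a_*,a_{\max})$ and $a_0\in(\lambda,a_*)$. The tree $\widetilde{\mathcal T}_n$ is our model with $N_1=\dots=N_{k-1}=1$. By the remark after Lemma 7, Section 6.2 applies to it. So at least $n^{f_p(a_0)+o(1)}$ members of $\mathcal V_{k,n}$ satisfy $\tilde\mu(x)\le n^{-a_0}$.

Given $\widetilde{\mathcal T}_n$, these subtrees are independent copies of $\mathcal T_k$. By Lemma 13, each satisfies $\zeta_k\ge kn^{a-a_0}$ with probability at least $n^{-\varrho_k(a-a_0)+o(1)}$. By (17), each one that does contains a leaf of mass at most $n^{-a}$. Binomial concentration therefore gives at least
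$$n^{f_p(a_0)-\varrho_k(a-a_0)+o(1)}$$
such leaves, whenever this exponent is positive.

As $k\to\infty$ and $a_0\uparrow a_*$, the exponent tends to $f_p(a_*)-(p-1)(a-a_*)=f_p(a)>0$. Thus
$$\#\{\alpha_n\ge a\}\ge n^{f_p(a)+o(1)}.$$
By (16), the vertices with $\alpha_n\ge a+\epsilon$ are negligible in this count for every $\epsilon>0$. This completes the proof of Theorem 4(1).

### 6.4 The remaining parts of Theorem 4

*Part 2.* The sets in (16) are empty with probability tending to one when $f_p(a)<0$. Part 1 provides vertices with $\alpha_n$ arbitrarily close to $a_{\min}$ and, under (T), to $a_{\max}$.

*Part 3.* The extreme atoms give the lower bounds. For the upper bounds, use $S_n(q)\le S_n(q')^{q/q'}$, which holds when $q/q'\ge1$. Then let $q'\in I$ tend to $q_+$ or $q_*$.

*Part 4.* Let $a=\beta\pm\delta=-\kappa'(q)$ with $q\in I$. For $a=\beta-\delta$ we have $q>1$ and consider $\{\alpha_n<a\}$. For $a=\beta+\delta$ we have $q<1$ and consider $\{\alpha_n>a\}$. In both cases the set has mass at most
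$$n^{(q-1)a}S_n(q)=n^{f_p(a)-a+o(1)}.$$
Part 1, applied to $(a-\epsilon,a)$ or $(a,a+\epsilon)$ respectively, gives the matching lower bound as $\epsilon\to0$. Finally, strict convexity gives $f_p(a)<\kappa(1)+a=a$ for $a\ne\beta$. ∎

## 7. Proof of Theorem 5

In this section $t$ is an integer. For $x\in\Gamma_t$, let $[x]\subset\partial\Delta$ be the set of rays through $x$. For $\omega\in\partial\Delta$, let $\omega_t$ be its particle at time $t$. Almost surely, the closed ball of radius $2e^{-t}$ about $\omega$ in $\partial\Delta$ is $[\omega_t]$, for all $\omega$ and $t$. By (13) and Lemma 6, for every real $q$ and every $\Psi\ge0$,
$$\mathbb E\sum_{x\in\Gamma_t}\mu_x^q\Psi(\Gamma^x)\le C_qe^{\kappa(q)t}\,\mathbb E\Psi(\Gamma). \tag{18}$$

*Upper bound.* By (18), the expected number of $x\in\Gamma_t$ with $|\log\mu_x+at|\le\epsilon t$ is at most $C_qe^{(\kappa(q)+qa+|q|\epsilon)t}$. If $|a'-a|<\epsilon$, every point of $E_{a'}$ lies in such a set $[x]$ for all large $t$. Covering by these sets gives $\dim_HE_a\le f_\infty(a)$ when $f_\infty(a)>0$.

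When $f_\infty(a)<0$, the expected numbers are summable for suitable $q$ and $\epsilon$. Then, almost surely, $E_{a'}$ is empty for all $|a'-a|<\epsilon$. Countably many such intervals cover $\{f_\infty<0\}$.

*Lower bound.* Let $a=-\kappa'(q)$ with $q\in(q_-,q_+)$. By (15) and Step 4 of Section 5, the formula
$$\mathfrak m([x])=e^{-\kappa(q)t}\mu_x^q\,M_\infty(q;\Gamma^x),\qquad x\in\Gamma_t,$$
almost surely defines a finite nonzero measure on $\partial\Delta$. Choose $r>1$ with $M_\infty(q)\in L^r$. By (18), for every real $s$,
$$\mathbb E\int\mu_{\omega_t}^s\,\mathfrak m(d\omega)\le C_se^{(\kappa(q+s)-\kappa(q))t},\qquad\mathbb E\int M_\infty(q;\Gamma^{\omega_t})^{r-1}\,\mathfrak m(d\omega)\le C .$$

Apply Markov's inequality, with small $s$ of both signs in the first bound, and then the Borel–Cantelli lemma. Almost surely, for $\mathfrak m$-almost every $\omega$,
$$t^{-1}\log\mu_{\omega_t}\to-a,\qquad\limsup_{t\to\infty}t^{-1}\log M_\infty(q;\Gamma^{\omega_t})\le0 .$$
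So $\mathfrak m$ is carried by $E_a$, and its lower local dimension is almost everywhere at least $\kappa(q)+qa=f_\infty(a)$. The mass distribution principle gives $\dim_HE_a\ge f_\infty(a)$. ∎

## References

1. B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.
2. J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992), 137–151.
3. D. Buraczewski, E. Damek, Y. Guivarc'h and S. Mentemeier, On multidimensional Mandelbrot's cascades, arXiv:1109.1845.
4. N. Curien and J.-F. Le Gall, The harmonic measure of balls in random trees, *Ann. Probab.* 45 (2017), 147–209.
5. B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses, and traveling waves, *J. Stat. Phys.* 51 (1988), 817–840.
6. K. Fleischmann and R. Siegmund-Schultze, The structure of reduced critical Galton–Watson processes, *Math. Nachr.* 79 (1977), 233–241.
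7. J.-P. Kahane and J. Peyrière, Sur certaines martingales de Benoit Mandelbrot, *Adv. Math.* 22 (1976), 131–145.
8. S. Lin, The harmonic measure of balls in critical Galton–Watson trees with infinite variance offspring distribution, *Electron. J. Probab.* 19 (2014), no. 98, 1–35.
9. S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017), 718–752.
10. S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees with infinite variance offspring distribution, arXiv:1603.01200.
11. R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure, *Ergodic Theory Dynam. Systems* 15 (1995), 593–619.
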